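\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title[Symmetric fifth $L$-functions]{A short proof of Deligne's conjecture for symmetric fifth $L$-functions of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S.-Y.~Chen's theorem that Deligne's conjecture holds for the twisted symmetric fifth $L$-functions of newforms of weight at least $5$. The new ingredient is the rationality of a modular symbol attached to an Eisenstein series on $\GL_3$. It replaces the results on $\GSp_4$ and on symmetric fourth $L$-functions used in the original proof.
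\end{abstract}

\maketitle

\section{Introduction}

Deligne's conjecture \cite{Del} predicts that a critical value of a motivic $L$-function is an algebraic multiple of a period of the motive. For the symmetric $n$-th power of a modular form the following cases are known, some of them under restrictions on the weight:
\begin{itemize}
\item $n=1,2$: Shimura \cite{Sh76}, \cite{Sh77} and Sturm \cite{St80}, \cite{St89}.
\item $n=3$: Garrett--Harris \cite{GH} and Chen \cite{Ch3}.
\item $n=4,6$: Morimoto \cite{Mor} and Chen \cite{Ch4}, \cite{Ch6}.
\item $n=5$, weight at least $6$: Chen \cite{Ch5}.
\item All $n$, weight at least $5$: Chen \cite{ChAll}; see also Harris's report \cite{Har}.
\end{itemize}
The purpose of this paper is to give a simpler proof for $n=5$.

\subsection{Main result}
Let $f\in S_\kappa(N,\omega)$ be a normalized newform and $\chi$ a Dirichlet character. Let $L(s,\Sym^5f\otimes\chi)$ be the product over all primes of the Euler factors attached to the local parameters of $f$ and $\chi$. At a good prime $p$ the factor is
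\[
\prod_{i=0}^5\bigl(1-\alpha_p^{5-i}\beta_p^{i}\chi(p)p^{-s}\bigr)^{-1},\qquad \alpha_p+\beta_p=a_f(p),\quad \alpha_p\beta_p=\omega(p)p^{\kappa-1}.
\]
The critical integers are those with $2\kappa-1\le m\le 3\kappa-3$. Write $G(\chi)$ for the Gauss sum of the primitive character attached to $\chi$, and $c^\pm(f)$ for Shimura's periods \cite{Sh77}. Let $\<f,f\>$ be the Petersson norm, divided by the volume of the modular curve. By \cite[Proposition 7.7]{Del} the relevant periods are
\[
c^\pm(\Sym^5f)=(2\pi\sqrt{-1})^{6-3\kappa}\,(\sqrt{-1})^{\kappa}\,G(\omega)^6\,c^\pm(f)^3\,\<f,f\>^3 .
\]

\begin{conj}[Deligne]\label{C:Deligne}
Let $m$ be critical and put $\pm=(-1)^m\chi(-1)$. Then for every $\sigma\in\Aut(\C)$,
\[
\sigma\left(\frac{L(m,\Sym^5f\otimes\chi)}{(2\pi\sqrt{-1})^{3m}\,G(\chi)^3\,c^\pm(\Sym^5f)}\right)
=\frac{L(m,\Sym^5{}^\sigma\!f\otimes{}^\sigma\!\chi)}{(2\pi\sqrt{-1})^{3m}\,G({}^\sigma\!\chi)^3\,c^\pm(\Sym^5{}^\sigma\!f)}.
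\]
\end{conj}

\begin{thm}\label{T:main}
Conjecture \ref{C:Deligne} is true for every $f$ of weight $\kappa\ge5$ and every $\chi$.
\end{thm}

The theorem is Chen's, and only the proof is new.

\subsection{The method and earlier proofs}
We start from the construction in \cite{Ch5}. Suppose that $f$ is not a CM form. Let $\Pi$ be its automorphic representation, and let $\tau$ be that of an auxiliary form of weight $2\kappa-1$. For a suitable character $\eta$, the representations $B=\Sym^2\Pi$ and $B'=\tau\boxplus\eta$ of $\GL_3(\A)$ agree at infinity. Consider
\[
R(\Psi)=\frac{L(\tfrac12,\Psi\times B)}{L(\tfrac12,\Psi\times B')}.
\]
Let $A$ and $A'$ be suitable twists of $\Sym^3\Pi$ and $\Pi\boxtimes\tau$. The algebraicity theorem for $\GL_4\times\GL_3$ expresses both $R(A)$ and $R(A')$ by the quotient $p(B)/p(B')$ of Betti--Whittaker periods. The symmetric fifth $L$-value is a factor of $R(A)$. The obstacle is a value $\mathcal L$ of $L(s,\Sym^3\Pi\times\tau)$, which occurs in the denominator of $R(A)$ and in the numerator of $R(A')$.

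In \cite{Ch5} one \emph{divides} $R(A)$ by $R(A')$. The periods cancel, and $\mathcal L$ has to be evaluated. That takes a descent to $\GSp_4$ by Arthur's multiplicity formula, an extension of Morimoto's theorem for $\GSp_4\times\GL_2$, Liu's theorem on standard $L$-values, and Deligne's conjecture for $\Sym^4$ (see \cite[\S\,3.1]{Ch5}). The later proof \cite{ChAll} rests on a cross-ratio formula for $\GL_n\times\GL_{n'}$. Its proof uses possibly non-tempered Eisenstein cohomology of $\GL_{n+n'}$, an auxiliary cusp form on $\GL_{n+n'+1}$, and a new archimedean non-vanishing theorem.

We \emph{multiply} $R(A)$ and $R(A')$ instead. Then $\mathcal L$ cancels, and what remains is $p(B)/p(B')$, a quantity on $\GL_3$. We show that it is also given by $R(C)$ for a twist $C$ of $\Pi$, and $R(C)$ is known from the theorems of Shimura and the case $n=3$. For this we need the algebraicity theorem for $\GL_3\times\GL_2$ with an Eisenstein series on the \emph{larger} group. This is Proposition \ref{P:Eis}, which we prove by a Mayer--Vietoris argument. No archimedean integral is computed.

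Several smaller ideas are borrowed. For $\GL_2$, modular symbols of Eisenstein series twisted by a character go back to Mazur \cite{Maz} and Stevens \cite{Ste}. The unfolding in Proposition \ref{P:Eis} is an easy case of the theory of Ichino--Yamana \cite{IY}, and we prove it directly. We take $\tau$ to be of CM type; auxiliary CM forms are also used in \cite{ChAll}. The central value is reached through \cite{HR}, as suggested in a remark of \cite[\S\,3.2]{Ch5}.

\subsection{Notation}
Let $\A=\R\times\A_f$ be the adeles of $\Q$, and let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{2\pi\sqrt{-1}x}$. Whittaker functions are taken with respect to $\psi$ and the upper unipotent subgroup $U_n\subset\GL_n$. We embed $\GL_{n-1}$ in $\GL_n$ by $h\mapsto\diag(h,1)$. Dirichlet characters are identified with Hecke characters of finite order, and $\omega_\Pi$ is the central character of $\Pi$. No $L$-function includes its archimedean factor.

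If a number $x$ is built from newforms, characters and automorphic representations, $x^\sigma$ denotes the number built in the same way from their $\sigma$-conjugates. We write
\[
x\sim y\quad\text{if}\quad y^\sigma\neq0\ \text{ and }\ \sigma(x/y)=x^\sigma/y^\sigma\quad\text{for all }\sigma\in\Aut(\C).
\]
For example $G(\chi\chi')\sim G(\chi)G(\chi')$, so $G(\chi)^2\sim1$ if $\chi^2=1$.

\section{Rankin--Selberg $L$-values for $\GL_4\times\GL_3$ and $\GL_3\times\GL_2$}

The first two subsections recall known results from \cite{Rag} and \cite{LLS}. The third contains the new ingredient.

\subsection{Betti--Whittaker periods}\label{SS:periods}
For $2\le n\le4$ put
\[
K_n=\R_+\cdot\SO(n),\qquad X_n=\GL_n(\Q)\backslash\GL_n(\A)/K_n,\qquad b_n=\lfloor n^2/4\rfloor .
\]
All such spaces are taken at a sufficiently deep principal congruence level, which we suppress. Integrals over them are multiplied by the volume of the level subgroup, a rational number. An algebraic representation $M$ of $\GL_n$ over $\Q$ defines a local system with fibre $M\otimes\C$, again written $M$. The group $\Aut(\C)$ acts semilinearly on its singular cochains, and so on its cohomology.

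Let $\Pi$ be a cohomological automorphic representation of $\GL_n(\A)$. We assume that $\Pi$ is either cuspidal or \emph{Eisenstein}. The latter means that $n=3$ and $\Pi=\tau\boxplus\eta$, with $\tau$ unitary cuspidal on $\GL_2(\A)$ and $\eta$ of finite order. Such a $\Pi$ is fully induced, and is realized by Eisenstein series on the unitary axis. In both cases there is a representation ${}^\sigma\Pi=\Pi_\infty\otimes{}^\sigma\Pi_f$ of the same kind. For $\Pi=\tau\boxplus\eta$ it is $\tau'\boxplus{}^\sigma\!\eta$, with $\omega_{\tau'}={}^\sigma\!\omega_\tau$.

Let $M$ be the irreducible representation with $H^{b_n}(\mathfrak{gl}_n,K_n;\Pi_\infty\otimes M)\ne0$. This space is a line if $n$ is odd. If $n$ is even it is the sum of two eigenlines for ${\rm O}(n)/\SO(n)$, and we choose one of them as explained in \S\,\ref{SS:cusp}. Fix a cocycle spanning the line, with coefficients in the Whittaker model of $\Pi_\infty$ and depending only on $\Pi_\infty$.

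Let $W$ belong to the Whittaker model $\mathcal W(\Pi_f)$. We say that $\varphi\in\Pi$ \emph{lies over} $W$ if its Whittaker function $W_\varphi$ has the form $W_\infty\cdot W$. Right derivatives of such forms again lie over $W$. Multiplying the fixed cocycle by $W$ gives a closed $M$-valued $b_n$-form $\Phi_\Pi(W)$ on $X_n$, whose coefficients lie over $W$.

Define $u_\sigma\in\widehat\Z^\times$ by $\sigma(\psi(x))=\psi(u_\sigma x)$ for $x\in\A_f$, and put
\[
t_\sigma W(g)=\sigma\bigl(W(\diag(u_\sigma^{1-n},\dots,u_\sigma^{-1},1)g)\bigr).
\]
The Betti--Whittaker periods $p({}^\sigma\Pi)\in\C^\times$ satisfy
\begin{equation}\label{E:period}
\sigma\left(\frac{[\Phi_\Pi(W)]}{p(\Pi)}\right)=\frac{[\Phi_{{}^\sigma\Pi}(t_\sigma W)]}{p({}^\sigma\Pi)}\qquad\text{in }H^{b_n}(X_n,M)
\end{equation}
for all $W$ and $\sigma$; see \cite[Definition/Proposition 3.3]{RS} and \cite[\S\,6]{LLS}. If $\Pi$ is cuspidal, then $\Phi_\Pi(W)$ is rapidly decreasing, so it defines a class with compact support, and \eqref{E:period} holds in $H^{b_n}_c(X_n,M)$.

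\subsection{A cusp form on the larger group}\label{SS:cusp}
Let $n\in\{3,4\}$. Let $\Pi$ and $\Sigma$ be as above, on $\GL_n(\A)$ and $\GL_{n-1}(\A)$, with coefficients $M$ and $M'$. We call $(\Pi,\Sigma)$ \emph{balanced} if there is a non-zero $\GL_{n-1}$-invariant pairing $\xi:M\otimes M'\to\Q$. Let $a_1>\dots>a_n$ and $a'_1>\dots>a'_{n-1}$ be the infinitesimal characters of $\Pi_\infty$ and $\Sigma_\infty$. By the branching law, the pair is balanced if and only if
\begin{equation}\label{E:interlace}
a_1>-a'_{n-1}>a_2>\dots>-a'_1>a_n .
\end{equation}
Assume this, and fix $\xi$. Then $s=\frac12$ is critical for $L(s,\Pi\times\Sigma)$. With $d=\diag(\dots,1,-1,1)\in\GL_{n-1}$, consider the zeta integrals
\begin{equation}\label{E:zeta}
\int_{U_{n-1}\backslash\GL_{n-1}}W(h)\,W'(d\cdot h)\,|\det h|^{s-1/2}\,{\rm d}h
\end{equation}
over $\A_f$ and over $\R$. We use two local facts.
\begin{itemize}
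\item[(i)] Divide the integral over $\A_f$ by $L(s,\Pi\times\Sigma)$ and set $s=\frac12$. The result is a non-zero $\GL_{n-1}(\A_f)$-invariant pairing $Z$ on $\mathcal W(\Pi_f)\times\mathcal W(\Sigma_f)$, and
\[
\sigma\bigl(G(\omega_\Sigma)Z(W,W')\bigr)=G({}^\sigma\!\omega_\Sigma)Z(t_\sigma W,t_\sigma W').
\]
See \cite[\S\,3.3]{Rag} and \cite[\S\,5]{LLS}. Here $G(\omega_\Sigma)$ is the Gauss sum of the finite order part of $\omega_\Sigma$.
\item[(ii)] The integral over $\R$ is holomorphic at $s=\frac12$. Together with $\xi$ and the exterior product, it pairs the two fixed cocycles to a number $Z_\infty=Z_\infty(\Pi_\infty,\Sigma_\infty)$. By Sun \cite{Sun}, $Z_\infty\neq0$ for one of the two eigenlines on the group of even rank. We always use that line. It depends only on $(\Pi_\infty,\Sigma_\infty)$.
\end{itemize}

The manifold $Y=\GL_{n-1}(\Q)\backslash\GL_{n-1}(\A)/\SO(n-1)$ has dimension $b_n+b_{n-1}$, and it maps to $X_n$ and to $X_{n-1}$. Omitting pull-backs from the notation, put
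\[
I(W,W')=\int_Y\xi\bigl(\Phi_\Pi(W)\wedge\Phi_\Sigma(W')\bigr).
\]
This is a finite sum of global Rankin--Selberg integrals at $s=\frac12$. Suppose that $\Pi$ is cuspidal. Unfolding these integrals gives
\begin{equation}\label{E:unfold}
I(W,W')=Z_\infty\cdot L(\tfrac12,\Pi\times\Sigma)\cdot Z(W,W'),
\end{equation}
while Poincar\'e duality and \eqref{E:period} give
\begin{equation}\label{E:rational}
\sigma\left(\frac{I(W,W')}{p(\Pi)p(\Sigma)}\right)=\frac{I(t_\sigma W,t_\sigma W')}{p({}^\sigma\Pi)p({}^\sigma\Sigma)}.
\end{equation}
Apply these two identities to a single pair with $Z(W,W')\ne0$ and to its conjugates. In view of (i) and (ii), one obtains the following theorem (\cite{Rag}, \cite[Theorem 1.2 and \S\,7]{LLS}).

\begin{thm}[Raghuram, Li--Liu--Sun]\label{T:cusp}
If $(\Pi,\Sigma)$ is balanced and $\Pi$ is cuspidal, then
\begin{equation}\label{E:RS}
L(\tfrac12,\Pi\times\Sigma)\sim Z_\infty(\Pi_\infty,\Sigma_\infty)^{-1}\,G(\omega_\Sigma)\,p(\Pi)\,p(\Sigma).
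\end{equation}
\end{thm}

\subsection{An Eisenstein series on the larger group}
Now let $n=3$. Put $H=\GL_2\subset\GL_3$, $z(a)=\diag(a,a,1)$, and
\[
N_+=\begin{pmatrix}1_2&*\\0&1\end{pmatrix},\qquad N_-=\begin{pmatrix}1_2&0\\ *&1\end{pmatrix},\qquad P_\pm=H\ltimes N_\pm .
\]

\begin{prop}\label{P:Eis}
Let $\Pi=\tau\boxplus\eta$ be Eisenstein, let $\Sigma$ be cuspidal on $\GL_2(\A)$, and let $(\Pi,\Sigma)$ be balanced. Assume that
\begin{itemize}
\item[(a)] $\omega_\tau\omega_\Sigma$ is non-trivial on $\widehat\Z^\times$;
\item[(b)] $\xi$ vanishes on $M^{N_+}\otimes M'$ and on $M^{N_-}\otimes M'$.
\end{itemize}
Then \eqref{E:RS} holds.
\end{prop}

\begin{proof}
Choose $W,W'$ with $Z(W,W')\ne0$. By invariance of $Z$, this value does not change if we replace $W$ by the average of $\omega_\Sigma(a)\,z(a)W$ over $a\in\widehat\Z^\times$. So we may assume that
\begin{equation}\label{E:eigen}
z(a)W=\omega_\Sigma(a)^{-1}W\qquad(a\in\widehat\Z^\times).
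\end{equation}
Conditions (a), (b) and \eqref{E:eigen} pass to $({}^\sigma\Pi,{}^\sigma\Sigma,t_\sigma W)$. It is therefore enough to prove \eqref{E:unfold} and \eqref{E:rational} for $W$ satisfying \eqref{E:eigen}.

\smallskip
\emph{Step 1: decay.} Let $\varphi$ lie over $W$, and let $\varphi_\pm$ be its constant term along $N_\pm$. Since $\tau$ is cuspidal and the two blocks have different sizes, Langlands' formula for $\varphi_\pm$ has a single term \cite[II.1.7]{MW}. Thus $\varphi_\pm$ lies in the representation induced from $\tau\otimes\eta$ along the parabolic subgroup with radical $N_\pm$. For $h\in H(\A)$ and $a\in\widehat\Z^\times$ we get
\[
\omega_\tau(a)\varphi_\pm(h)=\varphi_\pm(z(a)h)=\varphi_\pm(hz(a))=\omega_\Sigma(a)^{-1}\varphi_\pm(h).
\]
By (a), $\varphi_\pm$ vanishes on $H(\A)$.

It follows that there is a constant $r$ such that, for every $j\ge2$,
\begin{equation}\label{E:decay}
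|\varphi(u\,h\,z(t^{\pm1}))|\ll_j t^{\,r-j}\,\Vert h\Vert^{r+j}\qquad\bigl(u\in N_\pm(\A),\ h\in H(\R)H(\widehat\Z),\ t\in\R_{\ge1}\bigr),
\end{equation}
where $\Vert h\Vert$ is the larger of the norms of $h_\infty$ and $h_\infty^{-1}$. Indeed, put $g=hz(t^{\pm1})$. Then $u\mapsto\varphi(ug)$ is a function of mean zero on a real $2$-torus which is independent of $g$. So the sum of the absolute values of its Fourier coefficients is bounded by a constant times the supremum of its derivatives of order $j$. Its derivative along $X\in\mathfrak n_\pm$ is the right derivative of $\varphi$ along ${\rm Ad}(g^{-1})X$, a vector of size $O(\Vert h\Vert/t)$. Finally, all right derivatives of $\varphi$ have moderate growth with one exponent $r$. This proves \eqref{E:decay}, with the same bound for the absolute Fourier series. For $t\le1$ the argument bounds that series by a polynomial in $t^{-1}$ and $\Vert h\Vert$.

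\smallskip
\emph{Step 2: unfolding.} Let $\varphi'\in\Sigma$. Since $\varphi'$ is rapidly decreasing modulo the centre, \eqref{E:decay} shows that
\[
J(s)=\int_{H(\Q)\backslash H(\A)}\varphi(h)\varphi'(h)|\det h|^{s-1/2}\,{\rm d}h
\]
converges absolutely for all $s$ and is entire. Let $\varphi_\psi$ be the Fourier coefficient of $\varphi$ along $N_+$ for the character $\psi(u_{23})$. Let $P\subset H$ be the group of matrices with last row $(0,1)$. As $\varphi_+(h)=0$, we have $\varphi(h)=\sum_{\gamma\in P(\Q)\backslash H(\Q)}\varphi_\psi(\gamma h)$. For large ${\rm Re}(s)$, the bounds of Step 1 allow us to unfold this sum:
\[
J(s)=\int_{P(\Q)\backslash H(\A)}\varphi_\psi(h)\varphi'(h)|\det h|^{s-1/2}\,{\rm d}h .
\]
Parseval's formula and the cuspidality of $\varphi'$ give
\[
\int_{U_2(\Q)\backslash U_2(\A)}\varphi_\psi(uh)\varphi'(uh)\,{\rm d}u=\sum_{a\in\Q^\times}W_\varphi(\diag(a,1)h)\,W_{\varphi'}(\diag(-a,1)h).
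\]
Hence $J(s)$ is the integral \eqref{E:zeta} of $W_\varphi$ and $W_{\varphi'}$ over $\A$, which converges absolutely for large ${\rm Re}(s)$. This is the same formula as for cuspidal $\Pi$. By (a), $L(s,\Pi\times\Sigma)$ is entire, and continuation to $s=\frac12$ gives \eqref{E:unfold}.

\smallskip
\emph{Step 3: two primitives.} The map $Y\to X_3$ factors through each of the manifolds
\[
X_\pm=P_\pm(\Q)\backslash P_\pm(\A)/\SO(2).
\]
Right translation $\rho_t$ by $z(t)$, for $t\in\R_+$, is a flow on $X_\pm$ and on $Y$. Let $\iota$ be contraction with its generating vector field, and write $\Phi=\Phi_\Pi(W)$. On $X_\pm$ the coefficients of $\rho_t^*\Phi$ are linear combinations of functions $g\mapsto t^a\varphi(gz(t))$, with $a\in\Z$ and $\varphi$ over $W$. By \eqref{E:decay}, these functions and their derivatives decay rapidly as $t^{\pm1}\to\infty$, locally uniformly in $g\in P_\pm(\A)$. So we may define
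\[
\beta_+=-\int_1^\infty\rho_t^*(\iota\Phi)\,\frac{{\rm d}t}t\quad\text{on }X_+,\qquad
\beta_-=\int_0^1\rho_t^*(\iota\Phi)\,\frac{{\rm d}t}t\quad\text{on }X_- .
\]
Cartan's formula $t\frac{\partial}{\partial t}\rho_t^*\Phi={\rm d}\,\rho_t^*(\iota\Phi)$ shows that ${\rm d}\beta_\pm=\Phi$ on $X_\pm$.

On $Y$, the difference $\beta=\beta_--\beta_+$ is the integral of $\Phi$ along the fibres of the $\R_+$-bundle $Y\to X_2$. It is thus a closed $1$-form on $X_2$, of moderate growth by \eqref{E:decay}. Regard $\xi$ as a map $M\to M'^\vee$. With the orientation of $X_2$ induced from $Y$, Fubini's theorem gives
\begin{equation}\label{E:pairing}
I(W,W')=\int_{X_2}\xi\bigl(\beta\wedge\Phi_\Sigma(W')\bigr)=\bigl\langle[\xi\beta],[\Phi_\Sigma(W')]\bigr\rangle .
\end{equation}
The bracket is the Poincar\'e pairing of $H^1(X_2,M'^\vee)$ with $H^1_c(X_2,M')$. For the second equality, make $\Phi_\Sigma(W')$ compactly supported by subtracting the differential of a rapidly decreasing section, and apply Stokes' theorem.

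\smallskip
\emph{Step 4: rationality.} We now recover $[\xi\beta]$ from $[\Phi]$ by topology alone. Let $x\in H^2(X_3,M)$ be a class which vanishes on both $X_+$ and $X_-$. Represent it by a singular cocycle $e$, and choose $1$-cochains $e_\pm$ on $X_\pm$ with coboundary $e$. Then $e_--e_+$ is a cocycle on $Y$, and we put
\[
\Delta(x)=[\xi(e_--e_+)]\in H^1(Y,M'^\vee)=H^1(X_2,M'^\vee).
\]

We claim that $\Delta(x)$ does not depend on the choices. If $e$ changes by the coboundary of a cochain on $X_3$, we add that cochain to both $e_\pm$, and the difference is unchanged. So we must show that $\xi$ kills the image of $H^1(X_\pm,M)$ in $H^1(Y,M)$. A component of $X_\pm$ is aspherical with fundamental group $\Gamma\ltimes\Lambda$. Here $\Lambda$ is a lattice in $N_\pm(\Q)$, and the congruence subgroup $\Gamma\subset\SL_2(\Z)$ is the fundamental group of the corresponding component of $Y$. Let $(\mu_1,\mu_2,\mu_3)$ be the highest weight of $M$. By the theorems of van Est and Kostant (\cite{Kos}, \cite[\S\,4.2]{HR}),
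\[
H^1(\Lambda,M)=H^1(\mathfrak n_\pm,M)
\]
is an irreducible representation of $H$ of dimension $\mu_1-\mu_3+2\ge2$. It has no $\Gamma$-invariants, because $\Gamma$ is Zariski dense in $\SL_2$. By inflation--restriction, every class in $H^1(\Gamma\ltimes\Lambda,M)$ is represented by a cocycle with values in $M^\Lambda=M^{N_\pm}$. By (b), $\xi$ kills such a cocycle. This proves the claim.

The map $\Delta$ is linear. It commutes with $\Aut(\C)$, since $\sigma e$ and $\sigma e_\pm$ are permissible choices for $\sigma x$. Integrating $\Phi$ and $\beta_\pm$ over smooth simplices shows that $\Delta([\Phi])=[\xi\beta]$. The Poincar\'e pairing is defined over $\Q$, so \eqref{E:rational} follows from \eqref{E:pairing} and \eqref{E:period}.
\end{proof}

\section{Proof of the main result}

\subsection{Known algebraicity results}
Put $T=2\pi\sqrt{-1}$ and $k=\kappa-1\ge4$, and abbreviate $L_n(s,\chi)=L(s,\Sym^nf\otimes\chi)$. For a newform $g$ of weight $l+1$ and nebentypus $\omega_g$, put
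\[
\delta(g)=T^{-l}G(\omega_g),\qquad Q(g)=c^+(g)c^-(g).
\]

\begin{thm}\label{T:known}
Let $g$ and $g'$ be newforms of weights $l+1$ and $l'+1$, with $2\le l<l'$. Let $j\in\Z$ and $\pm=(-1)^j\chi(-1)$.
\begin{itemize}
\item[(1)] {\rm(Shimura \cite[Theorem 1]{Sh77})} We have $Q(g)\sim T(\sqrt{-1})^{l+1}G(\omega_g)\<g,g\>$, and
\[
L(j,g\otimes\chi)\sim T^jG(\chi)\,c^\pm(g)\qquad(1\le j\le l).
\]
\item[(2)] {\rm(Shimura \cite[Theorem 3]{Sh76}, \cite[Theorem 4]{Sh77})}
\[
L(j,g'\times g\otimes\chi)\sim T^{2j}G(\chi)^2\,\delta(g)\,Q(g')\qquad(\tfrac{l+l'}2<j\le l').
\]
\item[(3)] {\rm(Garrett--Harris \cite[Theorem 6.2]{GH}, Chen \cite[Theorem 1.6]{Ch3})}
\[
L_3(j,\chi)\sim T^{2j}G(\chi)^2\,\delta(f)\,Q(f)\,c^\pm(f)^2\qquad(\tfrac{3k+1}2<j\le2k).
\]
\end{itemize}
\end{thm}

At an integer on or to the right of the centre, each Euler factor that we meet is finite and non-zero by temperedness, and is $\sim1$ (\cite[Lemme 4.6]{Clo}, \cite[Proposition 3.17]{Rag}). At such points we may ignore finitely many Euler factors. An integer strictly to the right of the centre corresponds to $s\ge1$ in the unitary normalization. There the $L$-values below are finite and non-zero by \cite[Theorem 5.3]{JS} and \cite[Theorem 5.2]{Sha}.

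Fix $\chi$ and a critical integer $m$, so that $2k<m\le3k$. With $\pm=(-1)^m\chi(-1)$, put
\[
D=T^mG(\chi),\qquad\delta=\delta(f),\qquad c=c^\pm(f),\qquad c'=c^\mp(f).
\]
By the first relation in Theorem \ref{T:known}(1), Conjecture \ref{C:Deligne} is equivalent to
\begin{equation}\label{E:goal}
L_5(m,\chi)\sim D^3\,\delta^3\,c^6\,c'^3 .
\end{equation}

\subsection{Auxiliary CM forms}
Let $\mathcal O$ be the ring of integers of $\Q(\sqrt{-7})$, and $\varepsilon$ the odd quadratic character of this field. The class number is $1$ and $\mathcal O^\times=\{\pm1\}$. So for even $l\ge4$ the Hecke character $(\alpha)\mapsto\alpha^l$ gives a newform
\[
\theta_l=\frac12\sum_{\alpha\in\mathcal O}\alpha^lq^{\alpha\bar\alpha}\in S_{l+1}(7,\varepsilon)
\]
with rational coefficients.

\begin{lemma}\label{L:CM}
We have $G(\varepsilon)\,Q(\theta_{4k})\sim Q(\theta_{2k})^2$.
\end{lemma}

\begin{proof}
The $j$-invariant of $\mathcal O$ is rational, so some lattice $\varpi\mathcal O$ has rational Weierstrass invariants $g_2,g_3$. All its Eisenstein sums are then rational, and hence
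\[
L(l,\theta_l)=\frac12\sum_{\alpha\ne0}\alpha^{-l}\in\Q^\times\varpi^l .
\]
Twisting by $\varepsilon$ changes only the Euler factor at $7$. Theorem \ref{T:known}(1) gives $c^+(\theta_l)\sim(\varpi/T)^l\sim G(\varepsilon)c^-(\theta_l)$. Thus $G(\varepsilon)Q(\theta_l)\sim(\varpi/T)^{2l}$. Now take $l=2k$ and $l=4k$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Let $m_0=\frac{5k+1}2$ be the centre. The first case is the main one.

\subsubsection{Case $m>m_0$, with $f$ not a CM form}
Let $\Pi$ and $\tau$ be the unitary cuspidal representations attached to $f$ and $\theta_{2k}$, and let $\eta=\varepsilon^k$. Choose a Dirichlet character $\chi_0$ with $\varepsilon\omega\chi_0^2\ne1$. Put $s=m-\frac{5k}2$ and $s_0=\frac k2-1$. Both lie in $(\frac k2+\Z)\cap[1,\frac k2]$; for $s_0$ this uses $\kappa\ge5$. Define
\begin{gather*}
A=\Sym^3\Pi\otimes\chi|\cdot|^{s-1/2},\qquad A'=(\Pi\boxtimes\tau)\otimes\chi|\cdot|^{s-1/2},\\
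B=\Sym^2\Pi,\qquad B'=\tau\boxplus\eta,\qquad C=\Pi\otimes\chi_0|\cdot|^{s_0-1/2}.
\end{gather*}
The representations $B$ and $A$ are cuspidal by \cite{GJ} and \cite{KS}. So is $A'$, by the criterion of \cite[Theorem M]{Ram}. Indeed, the base change of $\Pi$ to $\Q(\sqrt{-7})$ is cuspidal, and it is not fixed by twisting with the infinite order character $(\alpha)\mapsto(\alpha/\bar\alpha)^{2k}$.

Both $B_\infty$ and $B'_\infty$ are induced from $\tau_\infty\otimes{\rm sgn}^k$, so they are equal. Their infinitesimal character is $(k,0,-k)$. That of $A$ and $A'$ is $(\frac{3k}2,\frac k2,-\frac k2,-\frac{3k}2)$ shifted by $s-\frac12$, and that of $C$ is $(\frac k2,-\frac k2)$ shifted by $s_0-\frac12$. So all five representations are cohomological, and $(A,B)$, $(A',B)$, $(B,C)$ satisfy \eqref{E:interlace}. Comparing Satake parameters shows that their $\sigma$-conjugates are obtained by conjugating $f$, $\chi$ and $\chi_0$.

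Proposition \ref{P:Eis} applies to $(B',C)$. Condition (a) holds by the choice of $\chi_0$. For (b), note that $M$ has highest weight $(k-1,0,1-k)$. So $z(t)$ acts on $M^{N_\pm}$ by $t^{\pm(k-1)}$, while it acts on $M'$ by $t^{1-2s_0}=t^{3-k}$. The products $t^2$ and $t^{4-2k}$ are non-trivial characters, so the invariant pairing $\xi$ vanishes on $M^{N_\pm}\otimes M'$.

Put $R(\Psi)=L(\frac12,\Psi\times B)/L(\frac12,\Psi\times B')$. Since $B_\infty=B'_\infty$, the constant $Z_\infty$ and the period of $\Psi$ cancel when \eqref{E:RS} is inserted in this quotient. Theorem \ref{T:cusp} and Proposition \ref{P:Eis} give
\[
R(A)\sim R(A')\sim\frac{G(\omega)^3}{G(\varepsilon\eta)}\cdot\frac{p(B)}{p(B')},\qquad R(C)\sim\frac{p(B)}{p(B')}.
\]
Therefore
\begin{equation}\label{E:key}
R(A)\,R(A')\sim G(\omega)^6\,R(C)^2 .
\end{equation}

It remains to write out \eqref{E:key}. Put $\mathcal L=L(m,\Sym^3f\times\theta_{2k}\otimes\chi)$ and $j=2k-1$. The tensor square of $\tau$ is the sum of $1$, $\varepsilon$ and the representation attached to $\theta_{4k}$. Together with the Clebsch--Gordan rule, this gives
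\begin{align*}
R(A)&=\frac{L_5(m,\chi)\,L_3(m-k,\omega\chi)\,L_1(m-2k,\omega^2\chi)}{\mathcal L\cdot L_3(m-k,\eta\chi)},\\
R(A')&=\frac{\mathcal L}{L(m,\theta_{4k}\times f\otimes\chi)\,L_1(m-2k,\chi)\,L_1(m-2k,\varepsilon\chi)}\cdot\frac{L(m-k,\theta_{2k}\times f\otimes\omega\chi)}{L(m-k,\theta_{2k}\times f\otimes\eta\chi)},\\
R(C)&=\frac{L_3(j,\chi_0)}{L(j,\theta_{2k}\times f\otimes\chi_0)}\cdot\frac{L_1(j-k,\omega\chi_0)}{L_1(j-k,\eta\chi_0)}.
\end{align*}
The value $\mathcal L$ cancels in $R(A)R(A')$, and every other factor except $L_5(m,\chi)$ is covered by Theorem \ref{T:known}. Since $\eta(-1)=(-1)^k=-\omega(-1)$, we find
\begin{gather*}
\frac{L_3(m-k,\omega\chi)}{L_3(m-k,\eta\chi)}\sim G(\omega)^2\,\frac{c'^2}{c^2},\\
\frac{L_1(m-2k,\omega^2\chi)}{L_1(m-2k,\chi)}\sim\frac{L(m-k,\theta_{2k}\times f\otimes\omega\chi)}{L(m-k,\theta_{2k}\times f\otimes\eta\chi)}\sim G(\omega)^2,\\
L(m,\theta_{4k}\times f\otimes\chi)\,L_1(m-2k,\varepsilon\chi)\sim D^3\,\delta\,T^{-2k}\,c'\,G(\varepsilon)Q(\theta_{4k}).
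\end{gather*}
Likewise, with $\nu=(-1)^j\chi_0(-1)$,
\[
R(C)\sim\frac{Q(f)\,c^{\nu}(f)^2}{Q(\theta_{2k})}\cdot\frac{G(\omega)\,c^{-\nu}(f)}{G(\eta)\,c^{\nu}(f)}=\frac{G(\omega)\,(cc')^2}{G(\eta)\,Q(\theta_{2k})}.
\]
So \eqref{E:key} reads
\[
\frac{L_5(m,\chi)\,G(\omega)^6\,c'}{D^3\,\delta\,T^{-2k}\,c^2\,G(\varepsilon)Q(\theta_{4k})}\sim\frac{G(\omega)^8\,(cc')^4}{Q(\theta_{2k})^2}.
\]
The periods of the auxiliary forms cancel by Lemma \ref{L:CM}. Since $T^{-2k}G(\omega)^2=\delta^2$, what is left is \eqref{E:goal}.

\subsubsection{Case $m=m_0$, with $f$ not a CM form}
Here $k$ is odd. So $k\ge5$, and $m_0+1$ and $m_0+2$ are critical. By Newton--Thorne \cite{NT}, $\Sym^5\Pi$ is cuspidal on $\GL_6(\A)$, and a twist of it is cohomological. Harder and Raghuram \cite[Theorem 7.21]{HR} provide relative periods $\Omega^\pm$, with $\Omega^+\Omega^-\sim1$, such that
\[
L_5(j-1,\chi)\sim T^{-3}\,\Omega^{(-1)^j\chi(-1)}\,L_5(j,\chi)
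\]
whenever $j-1$ and $j$ are critical and $L_5(j,\chi)\neq0$. Using this twice gives $L_5(m_0,\chi)\sim T^{-6}L_5(m_0+2,\chi)$. Thus \eqref{E:goal} at $m_0$ follows from \eqref{E:goal} at $m_0+2$.

\subsubsection{Case $m\ge m_0$, with $f$ a CM form}
This case is known (cf.\ \cite[\S\,4]{RS2}), but the proof is brief. Let $f$ come from a Hecke character $\lambda$ of an imaginary quadratic field with quadratic character $\varepsilon'$. The newform $f_r$ attached to $\lambda^r$ has weight $rk+1$ and nebentypus $\omega^r\varepsilon'^{\,r-1}$. Decomposing the induced representations gives
\begin{align*}
L_3(j,\chi)&=L(j,f_3\otimes\chi)\,L_1(j-k,\omega\chi),\\
L_5(m,\chi)&=L(m,f_3\times f_2\otimes\chi)\,L(m-k,f_3\otimes\omega\chi).
\end{align*}
Apply Theorem \ref{T:known} to the first identity, with $j=2k$ and characters of both parities. We get $c^\pm(f_3)\sim c^\pm(f)^3$. The second identity then gives
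\[
L_5(m,\chi)\sim D^2\delta^2G(\varepsilon')(cc')^3\cdot D\,\delta\,c'^3 .
\]
Finally $L_1(k,\varepsilon')\sim L_1(k,1)$, so $c'\sim G(\varepsilon')c$. Hence $G(\varepsilon')c'^3\sim c^3$, and \eqref{E:goal} follows.

\subsubsection{Case $m<m_0$}
Put $m'=5k+1-m>m_0$ and $\chi'=\omega^{-5}\chi^{-1}$. The functional equation, which holds by \cite{NT} or by Hecke's theory in the CM case, relates $L_5(m,\chi)$ to $L_5(m',\chi')$. The gamma factor is $\Gamma_\C(s)\Gamma_\C(s-k)\Gamma_\C(s-2k)$, where $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. It contributes a non-zero rational multiple of $(2\pi)^{3(m-m')}$. The archimedean root number is $(\sqrt{-1})^{9k+3}$, and $9k+3\equiv3(m-m')\pmod2$. By \cite[Proposition 5.5]{Del}, the product of the finite epsilon factors is $\sim G(\omega^{15}\chi^6)$, the Gauss sum of the determinant. Therefore
\[
L_5(m,\chi)\sim T^{3(m-m')}\,G(\omega^{15}\chi^6)\,L_5(m',\chi').
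\]
We have $(-1)^{m'}\chi'(-1)=(-1)^m\chi(-1)$ and $G(\omega^{15}\chi^6)G(\chi')^3\sim G(\chi)^3$. So \eqref{E:goal} for $(m,\chi)$ follows from \eqref{E:goal} for $(m',\chi')$, and Theorem \ref{T:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Ch5} S.-Y. Chen, \emph{On Deligne's conjecture for symmetric fifth $L$-functions of modular forms}, arXiv preprint, December 2021.

\bibitem{Ch3} S.-Y. Chen, \emph{Algebraicity of critical values of triple product $L$-functions in the balanced case}, Pacific J. Math. \textbf{321} (2022), 73--118; arXiv:2108.02111.

\bibitem{Ch4} S.-Y. Chen, \emph{On Deligne's conjecture for symmetric fourth $L$-functions of Hilbert modular forms}, Adv. Math. \textbf{414} (2023).

\bibitem{Ch6} S.-Y. Chen, \emph{On critical values of the tensor product $L$-functions for $\GSp_4\times\GSp_4$}, arXiv:2110.06261.

\bibitem{ChAll} S.-Y. Chen, \emph{Algebraicity of ratios of Rankin--Selberg $L$-functions and applications to Deligne's conjecture}, arXiv:2205.15382.

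\bibitem{Clo} L. Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in: Automorphic forms, Shimura varieties, and $L$-functions, Vol.~I, Academic Press, 1990, 77--159.

\bibitem{Del} P. Deligne, \emph{Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales}, Proc. Sympos. Pure Math. \textbf{33}, Part 2 (1979), 313--346.

\bibitem{GH} P. Garrett and M. Harris, \emph{Special values of triple product $L$-functions}, Amer. J. Math. \textbf{115} (1993), 161--240.

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 471--542.

\bibitem{HR} G. Harder and A. Raghuram, \emph{Eisenstein cohomology for $\GL_N$ and the special values of Rankin--Selberg $L$-functions}, Ann. of Math. Stud. \textbf{203}, Princeton Univ. Press, 2020.

\bibitem{Har} M. Harris, \emph{Valeurs critiques des fonctions $L$ de puissances sym\'etriques (d'apr\`es S.-Y. Chen)}, S\'eminaire Bourbaki, Exp.~1229, November 2024.

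\bibitem{IY} A. Ichino and S. Yamana, \emph{Periods of automorphic forms: the case of $\GL_{n+1}\times\GL_n$}, Compos. Math. \textbf{151} (2015), 665--712.

\bibitem{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. \textbf{103} (1981), 499--558.

\bibitem{KS} H. Kim and F. Shahidi, \emph{Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$}, Ann. of Math. \textbf{155} (2002), 837--893.

\bibitem{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem{LLS} J.-S. Li, D. Liu and B. Sun, \emph{Period relations for Rankin--Selberg convolutions for $\GL(n)\times\GL(n-1)$}, Compos. Math. \textbf{160} (2024); arXiv:2109.05273.

\bibitem{Maz} B. Mazur, \emph{On the arithmetic of special values of $L$ functions}, Invent. Math. \textbf{55} (1979), 207--240.

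\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. \textbf{113}, 1995.

\bibitem{Mor} K. Morimoto, \emph{On algebraicity of special values of symmetric $4$-th and $6$-th power $L$-functions for $\GL(2)$}, Math. Z. \textbf{299} (2021), 1331--1350.

\bibitem{NT} J. Newton and J. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms, II}, Publ. Math. IH\'ES \textbf{134} (2021), 117--152.

\bibitem{Rag} A. Raghuram, \emph{On the special values of certain Rankin--Selberg $L$-functions and applications to odd symmetric power $L$-functions of modular forms}, Int. Math. Res. Not. (2010), 334--372.

\bibitem{RS} A. Raghuram and F. Shahidi, \emph{On certain period relations for cusp forms on $\GL_n$}, Int. Math. Res. Not. (2008); arXiv:0707.1708.

\bibitem{RS2} A. Raghuram and F. Shahidi, \emph{Functoriality and special values of $L$-functions}, in: Eisenstein series and applications, Progr. Math. \textbf{258}, Birkh\"auser, 2008; arXiv:0707.1335.

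\bibitem{Ram} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. \textbf{152} (2000), 45--111.

\bibitem{Sha} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), 297--355.

\bibitem{Sh76} G. Shimura, \emph{The special values of the zeta functions associated with cusp forms}, Comm. Pure Appl. Math. \textbf{29} (1976), 783--804.

\bibitem{Sh77} G. Shimura, \emph{On the periods of modular forms}, Math. Ann. \textbf{229} (1977), 211--221.

\bibitem{Ste} G. Stevens, \emph{Arithmetic on modular curves}, Progr. Math. \textbf{20}, Birkh\"auser, 1982.

\bibitem{St80} J. Sturm, \emph{Special values of zeta functions, and Eisenstein series of half integral weight}, Amer. J. Math. \textbf{102} (1980), 219--240.

\bibitem{St89} J. Sturm, \emph{Evaluation of the symmetric square at the near center point}, Amer. J. Math. \textbf{111} (1989), 585--598.

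\bibitem{Sun} B. Sun, \emph{The nonvanishing hypothesis at infinity for Rankin--Selberg convolutions}, J. Amer. Math. Soc. \textbf{30} (2017), 1--25.

\end{thebibliography}

\end{document}
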